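# Matrix Stationary Flows and Many-Body Hénon–Heiles Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the stationary $t_2$ flows of the KdV and dispersive water wave (DWW) hierarchies, as studied by Fordy and Huang, from scalars to $n\times n$ matrices. Hamiltonian reduction gives $n$ copies of their Hénon–Heiles or quartic system, coupled by an interaction of Calogero–Moser (CM) type. We construct Lax pairs containing a deformation of Moser's matrix, and prove Liouville integrability for any number of particles and squared eigenfunctions. The quartic flow has a multi-Hamiltonian extension, and the Hénon–Heiles flow has a Lax matrix which is linear in the spectral parameter. For $n\ge2$, no other polynomial potential is compatible with the quadratic integral.

## 1 Introduction

Stationary flows of soliton hierarchies have been a source of integrable mechanical systems since the work of Bogoyavlenskii and Novikov [6]. They are bi-Hamiltonian on an extended space [2]. In squared eigenfunction coordinates they include the integrable Hénon–Heiles systems and several quartic potentials [3, 9].

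In [11], Fordy and Huang treated the KdV and DWW hierarchies in this way. Their $t_2$ flows give $N$-component systems with cubic and quartic potentials, $2\times2$ Lax pairs and, for $N=2$, bi- and tri-Hamiltonian forms. The scalar theory has since been extended to the other coupled KdV hierarchies [12, 20].

The same potentials were coupled to the three-body rational CM system in [10, 11]. These couplings, like the many-particle Coulomb–Stark model of [14], involve only the centre of mass and the radius of the configuration. The CM interaction therefore enters the Lax matrices of [11] through a single constant of the motion. The conclusions of [11] ask for generalisations with more degrees of freedom, and for a larger Lax matrix, linear in the spectral parameter, such as a deformation of Moser's matrix [18].

In this paper we give each particle its own Hénon–Heiles or quartic potential. The simplest outcome, with $q_{ij}=q_i-q_j$, is

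$$
\begin{aligned}
H={}&\sum_{i=1}^n\Big(\tfrac12(p_i^2+r_i^2)+q_i^3+\tfrac12q_iy_i^2+\frac{\gamma^2}{2y_i^2}\Big)+\sum_{i<j}\frac{\gamma^2}{q_{ij}^2}\\
&+\sum_{i<j}\frac1{4q_{ij}^2}\Big((y_ir_j-y_jr_i)^2+\gamma^2\Big(\frac{y_i}{y_j}-\frac{y_j}{y_i}\Big)^2\Big),
\end{aligned}\tag{1.1}
$$

where $(q_i,p_i)$ and $(y_i,r_i)$ are canonical pairs. We show that (1.1) is Liouville integrable for every $n$. It belongs to a family whose members with $n=1$ give the $t_2$ systems of [11].

The method is the reduction of Kazhdan, Kostant and Sternberg [17]. The closest earlier systems are the following.

- The CM systems in cubic and quartic external fields [16, 21] have one coordinate per particle. Bertola, Cafasso and Rubtsov [5] obtained $2n\times2n$ Lax pairs for their non-autonomous versions by this kind of reduction. Spin models of related type appear in [4, 7].
- The Gibbons–Hermsen model [13] has the pair interaction which we find, but no Hénon–Heiles potential.

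Phase spaces of rational matrices with the pole structure used below are described in general in [15]. To our knowledge, the natural Hamiltonians obtained here are new for $n\ge2$.

Section 2 gives the matrix flows and their Lax representation, and Section 3 reduces them to particle coordinates. Our main result, Theorem 4.1, is proved in Section 4. The multi-Hamiltonian form and the linear Lax matrix are given in Sections 5 and 6. In Section 7 we show that, for two or more particles, the quadratic integral singles out exactly the KdV and DWW potentials.

## 2 Lax representation of the matrix stationary flows

Let $Q,Y$ be Hermitian $n\times n$ matrices and let $\varphi_s,\pi_s\in\mathbb C^n$ for $s=1,\dots,m$. The symplectic potential is

$$
\tfrac12\operatorname{tr}Y\,dQ+\operatorname{Re}\sum_s\pi_s^\dagger\,d\varphi_s .\tag{2.1}
$$

We fix real constants $e_s$ and write

$$
K_l=\sum_se_s^l\varphi_s\varphi_s^\dagger,\qquad S_l=\sum_se_s^l\varphi_s\pi_s^\dagger,\qquad K=K_0,\quad S=S_0 .
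$$

Scalars stand for multiples of the identity, and $X\circ Z=XZ+ZX$. The polynomial part in $\lambda$ is denoted by $(\cdot)_+$.

### 2.1 The Hamiltonian

The scalar polynomial potentials are generated by the function which defines parabolic coordinates [8]. Its matrix version is

$$
B(\lambda)=\lambda-Q-\sum_s\frac{\varphi_s\varphi_s^\dagger}{\lambda-e_s},\qquad B^{-1}=\sum_{j\ge0}W_j\lambda^{-j-1}.
$$

We have $W_0=1$ and

$$
W_1=Q,\qquad W_2=Q^2+K,\qquad W_3=Q^3+Q\circ K+K_1,
$$
$$
\operatorname{tr}W_4=\operatorname{tr}(Q^4+3Q^2K+K^2+2QK_1+K_2).
$$

For real $k_1,\dots,k_4$, define

$$
H=\tfrac12\operatorname{tr}Y^2+\tfrac12\sum_s\pi_s^\dagger\pi_s+V,\qquad V=-\tfrac12\sum_{j=1}^4k_j\operatorname{tr}W_j.\tag{2.2}
$$

With $x$ as time, Hamilton's equations are

$$
\begin{aligned}
&Q_x=2Y,\qquad \varphi_{s,x}=\pi_s,\qquad \pi_{s,x}=v(e_s)\varphi_s,\\
&Y_x=k_1+2k_2Q+k_3(3Q^2+2K)+k_4(4Q^3+3Q\circ K+2K_1),
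\end{aligned}\tag{2.3}
$$

where

$$
v(\lambda)=k_2+k_3(\lambda+2Q)+k_4(\lambda^2+2\lambda Q+3Q^2+2K).
$$

Thus the $\varphi_s$ are eigenfunctions of a matrix Schrödinger operator with energy dependent potential. The KdV case is $k_4=0\ne k_3$, and the DWW case is $k_4\ne0$.

The Hamiltonian is $U(n)$-invariant. Up to normalisation, the conserved moment map is

$$
\mu=[Q,Y]+S-S^\dagger .
$$

### 2.2 The Lax representation

Put $\kappa(\lambda)=\sum_jk_j\lambda^j$ and

$$
C(\lambda)=(\kappa B^{-1})_+=\sum_{j=1}^4k_j\sum_{l=0}^{j-1}\lambda^{j-1-l}W_l .
$$

With the column $\xi_s=\binom{\varphi_s}{\pi_s}$ and the row $\eta_s=(\pi_s^\dagger,-\varphi_s^\dagger)$, define

$$
L=\begin{pmatrix}Y&\lambda-Q\\C&-Y\end{pmatrix}+\sum_s\frac{\xi_s\eta_s}{\lambda-e_s},\qquad
U=\begin{pmatrix}0&1\\v&0\end{pmatrix}.\tag{2.4}
$$

**Theorem 2.1.** *Solutions of (2.3) satisfy*

$$
L_x-[U,L]=-k_4\begin{pmatrix}0&0\\ {[Q,\mu]}&0\end{pmatrix}.
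$$

*In particular, $L_x=[U,L]$ whenever $\mu$ is a scalar.*

*Proof.* The pole terms cancel, because $\xi_{s,x}=U(e_s)\xi_s$ and $\eta_{s,x}=-\eta_sU(e_s)$. It remains to compare polynomial parts.

The upper right block is $Q_x=2Y$. Multiplying out gives

$$
\begin{aligned}
(Bv)_+=(vB)_+={}&k_2(\lambda-Q)+k_3(\lambda^2+\lambda Q-2Q^2-K)\\
&+k_4(\lambda^3+\lambda^2Q+\lambda W_2-3Q^3-2Q\circ K-K_1).
\end{aligned}
$$

Both diagonal blocks therefore read $Y_x=C-(Bv)_+$, which is (2.3).

Since $K_{l,x}=S_l+S_l^\dagger$, the polynomial part of the lower left block of $[U,L]$ is

$$
v\circ Y+k_3K_x+k_4(\lambda K_x+K_{1,x}+2QS+2S^\dagger Q).
$$

On subtracting this from $C_x$, only the coefficient of $k_4\lambda^0$ survives. It equals

$$
2(Q^2Y+QYQ+YQ^2)-3Q^2\circ Y+Q\circ(S+S^\dagger)-2QS-2S^\dagger Q=-[Q,\mu].\qquad\square
$$

## 3 Reduction to Calogero–Moser coordinates

### 3.1 The reduced Hamiltonian

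We reduce by $U(n)$ at the level $\mu=-2\mathrm i\gamma$, with $\gamma$ real. Consider the open set where $Q$ has simple spectrum and $\varphi_1$ has no zero component in an eigenbasis. Each orbit there has a unique point with

$$
Q=2\operatorname{diag}(q_1,\dots,q_n),\qquad q_1<\dots<q_n,\qquad\varphi_{i1}>0 .
$$

Write $Y_{ii}=p_i$ and, where $\varphi_{is}\neq0$,

$$
\varphi_{is}=y_{is}e^{\mathrm i\theta_{is}},\qquad \pi_{is}=\Big(r_{is}+\frac{\mathrm i\ell_{is}}{y_{is}}\Big)e^{\mathrm i\theta_{is}},\qquad\theta_{i1}=0 .
$$

The constraint on $\mu$ becomes

$$
\sum_s\ell_{is}=\gamma,\qquad Y_{ij}=-\frac{J_{ij}}{2q_{ij}}\quad(i\ne j),\qquad J_{ij}=\sum_s(\varphi_{is}\bar\pi_{js}-\pi_{is}\bar\varphi_{js}).\tag{3.1}
$$

Restricting (2.1) shows that $(q_i,p_i)$, $(y_{is},r_{is})$ and $(\theta_{is},\ell_{is})_{s\ge2}$ are canonical pairs. There are $2nm$ degrees of freedom, and

$$
H=\tfrac12\sum_ip_i^2+\tfrac12\sum_{i,s}\Big(r_{is}^2+\frac{\ell_{is}^2}{y_{is}^2}\Big)+\sum_{i<j}\frac{|J_{ij}|^2}{4q_{ij}^2}+V.\tag{3.2}
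$$

The reduced motion is (2.3), combined with the unitary rotation which maintains the gauge. The generator $M$ of this rotation is anti-Hermitian and is determined by

$$
M_{ij}=\frac{Y_{ij}}{q_{ij}}\quad(i\ne j),\qquad \operatorname{Im}\,(\pi_1+M\varphi_1)_i=0 .
$$

By Theorem 2.1, the Hamiltonian (3.2) has the Lax representation

$$
L_x=\{L,H\}=[U+\operatorname{diag}(M,M),L].\tag{3.3}
$$

**The real case.** When $\gamma=0$ we may take $\varphi_s$ and $\pi_s$ real. Let $\boldsymbol y_i,\boldsymbol r_i\in\mathbb R^m$ have components $\varphi_{is},\pi_{is}$. We obtain $n$ particles in $\mathbb R^{m+1}$, with

$$
H=\tfrac12\sum_i(p_i^2+\boldsymbol r_i^2)+\sum_{i<j}\frac{(\boldsymbol y_i\cdot\boldsymbol r_j-\boldsymbol y_j\cdot\boldsymbol r_i)^2}{4q_{ij}^2}+V.\tag{3.4}
$$

### 3.2 The case of one eigenfunction

Take $m=1$ and $e_1=0$, and set $c_j=-k_j/2$. Then $H=T+V$, where $T$ is (1.1) without the terms $q_i^3+\frac12q_iy_i^2$. The potential is $V=\sum_jc_jV_j$, with

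$$
\begin{aligned}
&V_1=2\sum_iq_i,\qquad V_2=\sum_i(4q_i^2+y_i^2),\qquad V_3=\sum_i(8q_i^3+4q_iy_i^2),\\
&V_4=\sum_i(16q_i^4+12q_i^2y_i^2)+\Big(\sum_iy_i^2\Big)^2 .
\end{aligned}\tag{3.5}
$$

The choice $V=V_3/8$ gives (1.1). The off-diagonal entries of $Y$ are

$$
Y_{ij}=\frac1{2q_{ij}}\Big(y_jr_i-y_ir_j+\mathrm i\gamma\Big(\frac{y_i}{y_j}+\frac{y_j}{y_i}\Big)\Big).
$$

**Remark 3.1 (Moser's matrix).** On the set where all $y_i$ are equal and all $r_i$ are equal, $Y_{ij}=\mathrm i\gamma/q_{ij}$. Thus $Y$ is a deformation of Moser's matrix. The second line of (1.1) vanishes to second order on this set. When $k_3=k_4=0$, the set is therefore invariant, and the $q_i$ follow the usual CM system in a quadratic potential.

**Remark 3.2 (the scalar flows).** For $n=1$ and $e_s=0$, the $\ell_{1s}$ are constant. Then (3.2) gives the $t_2$ Hamiltonians of [11, Sections 3.2 and 4.2], with $N=m+1$ and inverse square coefficients $\ell_{1s}^2/2$. The traceless part of $\lambda L$, after $\lambda\mapsto-4\lambda$, is their matrix $L^{(2)}$. The $t_2$ matrices of [11, Section 6] are the case $n=m=1$, with $y^2=Q_2^2+Q_3^2$ and $\gamma^2=h_{23}^{(B)}$ in their notation.

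## 4 First integrals

Suppose first that the $e_s$ are distinct. The residues of $L$ have rank at most one, so

$$
\Delta(\lambda,z)=\det(z-L)=\Delta_\infty(\lambda,z)+\sum_s\frac{\Delta_s(z)}{\lambda-e_s},
$$

where $\Delta_\infty$ is a polynomial. If $L^{[s]}$ denotes $L$ with its $s$th pole term removed, then

$$
\Delta_s(z)=-\eta_s\operatorname{adj}\big(z-L^{[s]}(e_s)\big)\,\xi_s .\tag{4.1}
$$

For $j=1,\dots,n$, we define the coefficients

$$
I_j=[z^{2n-2j}]\,\Delta_\infty(0,z),\qquad F_{sj}=[z^{2n-2j}]\,\Delta_s,\qquad G_{sj}=\mathrm i\,[z^{2n-2j+1}]\,\Delta_s .
$$

These are polynomial in the momenta. For real $\lambda$, conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ takes $L^\dagger$ to $-L$. Hence $\overline{\Delta(\lambda,z)}=\Delta(\lambda,-z)$ for real $z$, and all these coefficients are real.

As $\lambda\to\infty$, we have $BC=\kappa-\sum_jk_jW_j+O(\lambda^{-1})$. It follows that

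$$
\operatorname{tr}L=O(\lambda^{-1}),\qquad \tfrac12\operatorname{tr}L^2=n\kappa(\lambda)+2H+O(\lambda^{-1}),\tag{4.2}
$$

and so $I_1=-2H$.

**Theorem 4.1.** *For all $n,m\ge1$ and all real $\gamma,k_j,e_s$, the Hamiltonians (3.2) and (3.4) are Liouville integrable. When the $e_s$ are distinct, a complete set of independent integrals in involution is given by:*

- *the $2nm$ functions $I_j$, $F_{sj}$ $(1\le s\le m)$ and $G_{sj}$ $(2\le s\le m)$, for (3.2);*
- *the $n(m+1)$ functions $I_j$ and $F_{sj}$, for (3.4).*

The proof occupies the next three subsections.

### 4.1 Involution

We complexify the unreduced space, treating $\varphi_s^\dagger$ and $\pi_s^\dagger$ as independent variables. It is enough to prove that

$$
\{\Delta(\lambda,z),\Delta(\lambda',z')\}=0\quad\text{wherever $\mu$ equals a scalar }\nu.\tag{4.3}
$$

The left side is polynomial in the $k_j$, so we may assume $k_4\ne0$. The KdV case then follows by continuity.

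A common translation of $\lambda$, $Q$ and the $e_s$ removes $k_3$. Rescaling $Y,\pi_s,\pi_s^\dagger$ by $\sqrt{k_4}$ multiplies the bracket by a constant and replaces $L$ by a multiple of a conjugate matrix. We may therefore take

$$
\kappa=\lambda^4+2b\lambda^2+\alpha\lambda .
$$

We also halve the Poisson bracket, so that $\{Q_{ij},Y_{kl}\}=\delta_{il}\delta_{jk}$ and $\{(\xi_s)_i,(\eta_s)_j\}=\delta_{ij}$.

**A gauge transformation.** We use a matrix version of the classical passage from the DWW to the AKNS spectral problem. The function $\operatorname{tr}(\frac13Q^3+bQ+QK+K_1)$ generates the canonical shift

$$
\hat Y=Y-Q^2-K-b,\qquad\hat\pi_s=\pi_s-(Q+e_s)\varphi_s,\qquad\hat\pi_s^\dagger=\pi_s^\dagger-\varphi_s^\dagger(Q+e_s).
$$

Define $\hat\xi_s,\hat\eta_s,\hat S$ with the shifted momenta. Then $\hat S=S-KQ-K_1$ and $\mu=[Q,\hat Y]+\hat S-\hat S^\dagger$. With $\Gamma=\left(\begin{smallmatrix}1&0\\ \lambda+Q&1\end{smallmatrix}\right)$, block multiplication gives

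$$
\Gamma^{-1}L\Gamma=\begin{pmatrix}\lambda^2+b+\hat Y&\lambda-Q\\-2\lambda\hat Y+\alpha-Q\circ\hat Y-\hat S-\hat S^\dagger&-\lambda^2-b-\hat Y\end{pmatrix}+\sum_s\frac{\hat\xi_s\hat\eta_s}{\lambda-e_s}.\tag{4.4}
$$

For the lower left block, we used

$$
C-\big((\lambda+Q)B(\lambda+Q)\big)_+=2\lambda(Q^2+K+b)+2(Q^3+Q\circ K+K_1+bQ)+\alpha .
$$

**An auxiliary Lax matrix.** Introduce $n\times n$ matrices $u_\pm,w_\pm$ which commute with $\hat\xi_s,\hat\eta_s$ under the Poisson bracket. Their nonzero brackets are

$$
\{(u_+)_{ij},(w_-)_{kl}\}=\{(w_+)_{ij},(u_-)_{kl}\}=2\delta_{il}\delta_{jk}.
$$

With $\sigma=\operatorname{diag}(1,-1)$, put

$$
\mathcal L=\lambda^2\sigma+\lambda\mathcal L_1+\mathcal L_0+\sum_s\frac{\hat\xi_s\hat\eta_s}{\lambda-e_s},
$$
$$
\mathcal L_1=\begin{pmatrix}0&u_+\\u_-&0\end{pmatrix},\qquad
\mathcal L_0=\begin{pmatrix}b-\frac12u_+u_-&w_+\\w_-&-b+\frac12u_-u_+\end{pmatrix}.
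$$

This matrix satisfies the standard linear bracket

$$
\{\mathcal L_{ij}(\lambda),\mathcal L_{kl}(\zeta)\}=\delta_{jk}\mathcal D_{il}-\delta_{il}\mathcal D_{kj},\qquad\mathcal D=\frac{\mathcal L(\lambda)-\mathcal L(\zeta)}{\lambda-\zeta}.\tag{4.5}
$$

For each pole term, this follows from the canonical brackets of $\hat\xi_s$ and $\hat\eta_s$. For the polynomial part, it says that $\{\mathcal L_1,\mathcal L_1\}$, $\{\mathcal L_1,\mathcal L_0\}$ and $\{\mathcal L_0,\mathcal L_0\}$ have the form (4.5), with $\mathcal D=0$, $\sigma$ and $\mathcal L_1$ respectively. The first two statements are the defining brackets. The third follows from the Leibniz rule; for example,

$$
\{-\tfrac12(u_+u_-)_{ij},(w_+)_{kl}\}=\delta_{jk}(u_+)_{il}.
$$

By (4.5),

$$
\{\mathcal L(\lambda),\operatorname{tr}\mathcal L(\zeta)^j\}=j\,\frac{[\mathcal L(\lambda),\mathcal L(\zeta)^{j-1}]}{\lambda-\zeta},
$$

so the spectral invariants of $\mathcal L$ are in involution.

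**Reduction.** Conjugation of $\mathcal L$ by $\operatorname{diag}(g,1)$, with $g\in GL(n)$, is induced by a Hamiltonian action. Its moment map is $\frac12(u_+w_-+w_+u_-)+\hat S$, which we fix at the scalar $\frac12(\alpha+\nu)$. Where $u_+$ is invertible the action is free, and $u_+=1$ is a slice. On this slice we write

$$
w_+=-Q,\qquad u_-=-2\hat Y,\qquad\text{so that}\qquad w_-=\alpha+\nu-2Q\hat Y-2\hat S .
$$

The symplectic potential $\frac12\operatorname{tr}(w_-du_++u_-dw_+)$ restricts to $\operatorname{tr}\hat Y\,dQ$. Hence the spectral invariants of the restricted $\mathcal L$ commute in the canonical variables $(Q,\hat Y,\hat\xi_s,\hat\eta_s)$.

Comparison with (4.4) gives

$$
\Gamma^{-1}L\Gamma-\mathcal L=\begin{pmatrix}0&0\\\mu-\nu&0\end{pmatrix}.
$$

Thus $\Delta$ and $\det(z-\mathcal L)$ differ by an element of the ideal generated by the entries of $\mu-\nu$. Both are invariant under the group generated by $\mu$, so their Poisson brackets agree on $\mu=\nu$. This proves (4.3).

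### 4.2 Independence

We show that the Jacobian of the $2nm$ integrals with respect to the momenta $p_i$, $r_{is}$, $\ell_{is}$ $(s\ge2)$ is not identically zero.

Multiply the momenta and $\gamma$ by $t$, and the $k_j$ by $t^2$. Then $L$ becomes conjugate to $tL$, so each integral is homogeneous under this scaling. The leading part of each integral in the momenta is therefore its value at $\gamma=k_j=0$, and it suffices to treat that case.

Now replace $(y,r,\ell)$ by $(\varepsilon y,\varepsilon r,\varepsilon^2\ell)$. By (3.1), $L$ differs by $O(\varepsilon^2)$ from the direct sum of the $2\times2$ matrices

$$
L_i(\lambda)=\begin{pmatrix}p_i&\lambda-2q_i\\0&-p_i\end{pmatrix}.
$$

Since $\operatorname{adj}(z-L_i)=z+L_i$, formula (4.1) gives

$$
\Delta_\infty(0,z)=\prod_i(z^2-p_i^2)+O(\varepsilon^2),
$$
$$
\varepsilon^{-2}\Delta_s=-\sum_i(g_{is}-2\mathrm i\ell_{is}z)\prod_{j\ne i}(z^2-p_j^2)+O(\varepsilon^2),
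$$

where

$$
g_{is}=2p_iy_{is}r_{is}+(e_s-2q_i)\Big(r_{is}^2+\frac{\ell_{is}^2}{y_{is}^2}\Big).
$$

Suppose the $p_i^2$ are distinct and nonzero. By Lagrange interpolation, the limiting integrals are then related by a local diffeomorphism to the functions $p_i$, $\ell_{is}$ $(s\ge2)$ and $g_{is}$. The Jacobian of these functions is triangular. Its nontrivial diagonal entries are

$$
\frac{\partial g_{is}}{\partial r_{is}}=2p_iy_{is}+2(e_s-2q_i)r_{is},
$$

which are generically nonzero. The original Jacobian is therefore nonzero for small $\varepsilon$. This proves the theorem for (3.2) with distinct $e_s$.

### 4.3 The real case and coincident eigenvalues

For $\gamma=0$, complex conjugation is a symplectic involution of the reduced space, whose fixed set carries (3.4). The real functions $I_j$ and $F_{sj}$ are invariant under it. Their Hamiltonian vector fields are therefore tangent to the fixed set, and their restrictions commute. The calculation of Section 4.2, with $\theta=\ell=0$, proves their independence.

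For coincident $e_s$ we use a version of Ziglin's lemma [22], whose short proof we include. Use Cartesian coordinates for the components with $s\ge2$, so that all the integrals are rational functions. Replace $e_s$ by $e_s+st$; these values are distinct for small $t\neq0$. After clearing denominators in $t$, we have a complete commuting set $\mathcal F_1,\dots,\mathcal F_d$ which is polynomial in $t$. The form

$$
\Omega=d\mathcal F_1\wedge\dots\wedge d\mathcal F_d
$$

is nonzero, so it vanishes to some finite order at $t=0$.

If this order is positive, the functions $\mathcal F_i|_{t=0}$ are algebraically dependent. Choose a relation $P$ of least degree and an index $i$ with $\partial_iP\ne0$. By minimality, $\partial_iP(\mathcal F)|_{t=0}\ne0$. Replace $\mathcal F_i$ by $P(\mathcal F)/t$. The new functions are still polynomial in $t$ and commute with each other and with $H$. The form $\Omega$ is multiplied by $\partial_iP(\mathcal F)/t$, so its order drops by one.

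After finitely many steps, we obtain a complete commuting set at $t=0$. This applies to both (3.2) and (3.4), and completes the proof of Theorem 4.1. $\square$

**Remark 4.2 (superintegrability).** If two of the $e_s$ coincide, (3.2) has a $U(2)$ symmetry. Its generators do not commute, so they cannot all be functions of a commuting set. The system then has more than $2nm$ independent integrals.

**Remark 4.3 (bounded motion).** In Section 3.2, take $c_4>0$ and $\gamma\ne0$. The inverse square terms exclude $q_i=q_j$ and $y_i=0$, and $V$ is confining. The energy levels are thus compact, and the regular common levels of the integrals are unions of $2n$-dimensional tori.

## 5 The DWW flow in multi-Hamiltonian form

The matrix $\mathcal L$ allows us to apply the compatible brackets of Reyman and Semenov-Tian-Shansky [19]. Let $k_4\neq0$, with the normalisations of Section 4.1, and put

$$
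\rho_0(\lambda)=\prod_s(\lambda-e_s),\qquad \mathbb L=\rho_0\mathcal L .
$$

Our extended space consists of all $2n\times2n$ matrix polynomials $\mathbb L=\lambda^{m+2}\sigma+\cdots$, modulo conjugation by $GL(n)\times GL(n)$. For a polynomial $\rho$ of degree at most $m+2$, define $\{\,,\}_\rho$ on the entries of $\mathbb L$ by (4.5), with

$$
\mathcal D=\frac{\rho(\zeta)\mathbb L(\lambda)-\rho(\lambda)\mathbb L(\zeta)}{\lambda-\zeta}.
$$

If $\rho$ has $m+2$ simple roots, this is the Lie–Poisson bracket of the residues of $\mathbb L/\rho$. By continuity it is Poisson for every $\rho$, and by linearity in $\rho$ these brackets are compatible. They are invariant, so they act on invariant functions. By Section 4.1, restriction of invariant functions to the complexified particle phase space preserves $\{\,,\}_{\rho_0}$.

Write

$$
\tfrac12\operatorname{tr}\mathbb L(\zeta)^2=\sum_lh_l\zeta^l,\qquad Z(\zeta)=\frac{[\mathbb L(\lambda),\mathbb L(\zeta)]}{\lambda-\zeta}=\sum_{l=0}^{m+1}Z_l\zeta^l .
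$$

The definition gives $\{\mathbb L(\lambda),\frac12\operatorname{tr}\mathbb L(\zeta)^2\}_\rho=\rho(\zeta)Z(\zeta)$.

By (4.2), and since the bracket was halved, the $x$ flow is the constant term of $Z/\rho_0$ at $\zeta=\infty$. This is $Z_m+(\sum_se_s)Z_{m+1}$, and $Z_{m+1}=[\sigma,\mathbb L]$ acts trivially on invariants. Letting $\mathcal P_j$ be the Poisson tensor for $\rho=\lambda^j$, we find that the $x$ flow extends to

$$
Z_m=\mathcal P_0\nabla h_m=\mathcal P_1\nabla h_{m+1}=\dots=\mathcal P_{m+2}\nabla h_{2m+2}.\tag{5.1}
$$

**Remark 5.1 (the scalar ladder).** For $m=1$ and $e_1=0$, the functions $h_1,h_2,h_3$ restrict to $-F_{11}$, $2H$ and $n\alpha$. The first three members of (5.1) thus have the pattern of the tri-Hamiltonian ladder of [11, Section 5.2], now for every $n$. As in [11], the additional brackets live on the extended space, and we do not claim that they restrict to the particle phase space.

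## 6 A Lax matrix linear in the spectral parameter

In the Hénon–Heiles case, we can exchange the roles of $\lambda$ and $z$, in the spirit of [1]. After a translation and a rescaling, take $\kappa=\lambda^3+\alpha\lambda$. Let $\Phi$ and $\Pi$ have columns $\varphi_s$ and $\pi_s$, and put

$$
E=\operatorname{diag}(e_s),\qquad R=3Q^2+K+\alpha .
$$

Define the $(3n+m)$-square matrices

$$
\mathcal M(z)=\begin{pmatrix}-2Q&0&1&0\\z-Y&Q&0&-\Phi\\-R&z+Y&Q&-\Pi\\\Pi^\dagger&-\Phi^\dagger&0&E\end{pmatrix},\qquad
\mathcal N(z)=\begin{pmatrix}0&1&0&0\\0&0&1&0\\z+3Y&3Q&0&-\Phi\\-\Phi^\dagger&0&0&0\end{pmatrix}.
$$

Their commutator is

$$
[\mathcal N,\mathcal M]=\begin{pmatrix}-4Y&0&0&0\\-R-K&2Y&0&-\Pi\\-6Q\circ Y-S-S^\dagger&R+K&2Y&-2Q\Phi-\Phi E\\2\Phi^\dagger Q+E\Phi^\dagger&-\Pi^\dagger&0&0\end{pmatrix}.
$$

Hence $\mathcal M_x=[\mathcal N,\mathcal M]$ is equivalent to (2.3). In particle coordinates, we add $\operatorname{diag}(M,M,M,0)$ to $\mathcal N$.

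In $\lambda-\mathcal M$, take the Schur complement of $\lambda-E$, and then eliminate the third block column using the first block row. Since $(\lambda-Q)(\lambda+2Q)+R=C$, this gives

$$
\det(\lambda-\mathcal M(z))=\pm\rho_0(\lambda)\,\Delta(\lambda,z).
$$

The matrix $\mathcal M$ is linear in $z$, contains the deformed Moser matrix $Y$, and generates the same integrals as $L$. For the many-body Hénon–Heiles systems, this is a Lax matrix of the kind requested in [11].

## 7 The admissible potentials

We return to Section 3.2. Computing $\operatorname{tr}L^2$ at $\lambda=0$ gives the quadratic integral

$$
f=-\tfrac12F_{11}=f^{(0)}+\sum_{j=1}^4c_j\,\varphi_1^\dagger W_{j-1}\varphi_1 .
$$

Here, with $\epsilon_i=r_i^2+\gamma^2/y_i^2$,

$$
f^{(0)}=\sum_i(y_ip_ir_i-q_i\epsilon_i)+\sum_{i<j}\frac{y_j^2\epsilon_i-y_i^2\epsilon_j}{2q_{ij}} .
$$

For (1.1), the added term is $\frac12\sum_iq_i^2y_i^2+\frac18(\sum_iy_i^2)^2$.

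When $n=1$, $f^{(0)}$ is the integral associated with parabolic coordinates. It admits polynomial potentials of every degree, corresponding to the whole family of coupled KdV hierarchies [12]. This changes as soon as there are two particles.

**Theorem 7.1.** *Let $n\ge2$ and let $V(q,y)$ be a polynomial. There is a polynomial $\tilde V(q,y)$ with*

$$
\{T+V,\,f^{(0)}+\tilde V\}=0
$$

*if and only if $V$ is a linear combination of $1,V_1,V_2,V_3,V_4$.*

*Proof.* Sufficiency follows from Theorem 4.1. For necessity, note that $\{T,f^{(0)}\}=0$. The coefficients of $p_i$ and $r_i$ in the remaining terms give

$$
\tilde V_{q_i}=y_iV_{y_i},\tag{7.1}
$$
$$
\tilde V_{y_i}+\sum_{j\ne i}\frac{y_j(y_j\tilde V_{y_i}-y_i\tilde V_{y_j})}{2q_{ij}^2}=y_iV_{q_i}-\Big(2q_i-\sum_{j\ne i}\frac{y_j^2}{q_{ij}}\Big)V_{y_i}.\tag{7.2}
$$

**Uniqueness.** By (7.1), $\tilde V(q,0)$ is a constant, which we take to be zero. Suppose that also $V(q,0)=0$, and that the solution is nonzero. Let $V',\tilde V'$ be the parts of $V,\tilde V$ of degree $d$ in $y$, where $d\ge1$ is the lowest degree occurring in either. Then

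$$
\tilde V'_{q_i}=y_iV'_{y_i},\qquad \tilde V'_{y_i}=-2q_iV'_{y_i}.
$$

It follows that $\sum_i(y_i\partial_{y_i}+2q_i\partial_{q_i})\tilde V'=0$. This operator multiplies each monomial of $\tilde V'$ by a positive number, so $\tilde V'=0$. Then $V'=0$, a contradiction. A solution is therefore determined by $V(q,0)$.

**The value at $y=0$.** Averaging over the sign changes of the $y_i$ preserves (7.1), (7.2) and $V(q,0)$. We may thus assume that $V$ and $\tilde V$ are polynomials in $q_i$ and $t_i=y_i^2$. The equations become

$$
\tilde V_{q_i}=2t_iV_{t_i},\tag{7.3}
$$
$$
2\tilde V_{t_i}+\sum_{j\ne i}\frac{t_j(\tilde V_{t_i}-\tilde V_{t_j})}{q_{ij}^2}=V_{q_i}-4q_iV_{t_i}+2V_{t_i}\sum_{j\ne i}\frac{t_j}{q_{ij}} .\tag{7.4}
$$

Differentiating (7.3) once and twice in the $t$ variables shows that, at $t=0$ and for $i\ne j$,

$$
\tilde V_{t_i}=g_i(q_i),\qquad V_{t_i}=\tfrac12g_i'(q_i),\qquad\tilde V_{t_it_j}=\psi(q_i+q_j),\qquad V_{t_it_j}=\tfrac12\psi'(q_i+q_j).
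$$

Here $g_i$ and $\psi=\psi_{ij}=\psi_{ji}$ are polynomials in one variable. Equation (7.4) at $t=0$ gives

$$
V_{q_i}(q,0)=\big(2q_ig_i(q_i)\big)' .
$$

Its derivative with respect to $t_j$, at $t=0$, gives

$$
2\psi+2q_i\psi'=\frac{g_i'(q_i)}{q_{ij}}-\frac{g_i(q_i)-g_j(q_j)}{q_{ij}^2}.
$$

The left side is a polynomial, so $g_i=g_j=:g$. Adding the same equation with $i$ and $j$ exchanged, we obtain

$$
4\psi+2(q_i+q_j)\psi'=\frac{g'(q_i)-g'(q_j)}{q_i-q_j}.
$$

The divided difference of $g'$ thus depends only on $q_i+q_j$, which forces $\deg g'\le2$.

Up to a constant, $V(q,0)=\sum_i2q_ig(q_i)$ is therefore a combination of the $V_j(q,0)$ with $j\le4$. By uniqueness, $V$ is the same combination of the $V_j$. $\square$

## 8 Conclusions

The stationary $t_2$ flows of the KdV and DWW hierarchies are the one-particle members of a family of Liouville integrable many-body systems. The number of particles, the number of eigenfunctions and their eigenvalues are all arbitrary. Each particle contributes its own entries to the Lax matrix, which contains a deformation of Moser's matrix. Theorem 7.1 shows that, for this interaction and this quadratic integral, the family cannot be enlarged by further polynomial potentials. It does not assert that other potentials have no integrals of any kind.

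We have given the multi-Hamiltonian extension only for the quartic case, and the linear Lax matrix only for the cubic case. It would be interesting to quantise (1.1), and to find its non-autonomous version, which should extend the Calogero–Painlevé systems of [5] to Garnier systems.
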